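\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{context}[thm]{Context}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Higgs}{\mathscr{H}}
\newcommand{\Bun}{\mathscr{B}un}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\PP}{\mathsf{P}}
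\newcommand{\EE}{\mathsf{E}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{\textbf{A Weyl law for the cohomology of Hitchin systems}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be any semisimple group of rank $r\geq 2$ and let $C$ be a complex curve of any genus. We determine the intersection cohomology of the moduli space of $\cL$-valued $G$-Higgs bundles on $C$, as a Hodge structure, to leading order in $n=\deg(\cL)$. Its dimension is eventually a quasi-polynomial of degree $2r$ in $n$. All but a fraction $O(1/n)$ of it consists of Tate twists of the cohomology of $\Jac(C)^r$, distributed according to an explicit spline attached to the root system. In genus zero we give a closed formula for all the intersection Betti numbers, for every $G$, every degree and every positive twist.
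\end{abstract}

\tableofcontents

\section{Introduction}

The Betti numbers of moduli spaces of twisted Higgs vector bundles are known, by work of Schiffmann, Mozgovoy--Schiffmann, Mellit and Mozgovoy--O'Gorman \cite{Sch,MS,Me,MO}. The singular moduli spaces are covered by the degree independence theorem of Maulik--Shen \cite{MaS}. For a general reductive group, much is now known about the structure of the cohomology. De Cataldo, Fringuelli, Fernandez Herrero and Mauri \cite{dCFFM} showed that the canonical and logarithmic Hitchin fibrations are Ng\^o fibrations. Cohomological integrality is proved in \cite{BDIKP}, and the $P=W$ conjecture is the subject of \cite{Su}.

These results do not say how large the cohomology is, nor which Hodge structures it contains. Understanding this global cohomology is the aim stated at the outset of \cite{dCFFM}. Here we answer both questions for every semisimple group: asymptotically in every genus, and exactly in genus zero. We have found no formula of either kind in the literature outside type $A$.

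Throughout, $C$ is a smooth connected complex projective curve of genus $g$, and $\cL$ is a line bundle on $C$ of degree
\[ n\geq \max\{2g-1,1\}. \]
This includes the logarithmic case $\cL=\omega_C(D)$ with $D>0$ and $n>0$. For a connected reductive group $G$ and $d\in\pi_1(G)$, we write $M^d_G=M^d_{G,\cL}$ for the moduli space of semistable pairs $(E,\phi)$, where $E$ is a $G$-bundle of degree $d$ and $\phi\in H^0(C,\ad(E)\otimes\cL)$. The Hodge structure on $IH^i(M^d_G)$ is pure of weight $i$ (Lemma~\ref{L:pure}). We prove three results about it.
\begin{itemize}
\item Theorem~\ref{A}: its asymptotic form as $n\to\infty$.
\item Theorem~\ref{B}: the exact shape of its dependence on $n$.
\item Theorem~\ref{C}: a closed formula when $g=0$.
\end{itemize}

\subsubsection*{The limit shape of a root system}

In the three theorems, $G$ is semisimple of rank $r$. We write $\Phi\supset\Phi^+\supset\Delta$ for its roots, positive roots and simple roots, $W$ for its Weyl group and $X_*$ for its cocharacter lattice. Put $N=|\Phi^+|$ and $\fa=X_*\otimes\bR$. We normalize Lebesgue measure on $\fa$ so that the coroot lattice has covolume one, and we write $y_+=\max\{y,0\}$.

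\begin{defn}\label{D:shape}
The \emph{limit shape} of $\Phi$ is the function $f_\Phi$ on $[0,\infty)$ with Laplace transform
\[
\int_0^\infty e^{-su}f_\Phi(u)\,du=\frac{e^{-sN}}{|W|\,s^{r}}\sum_{\substack{S\subset\Phi^+\\ S\text{ spans }\fa^*}}\ \int_{\fa}\ \prod_{\alpha\in S}\Big(e^{s(1-|\alpha(\xi)|)_+}-1\Big)\,d\xi .
\]
\end{defn}

For $r\geq2$ this is a continuous piecewise polynomial function supported on $[0,N]$ (Lemma~\ref{L:shape}). Its total mass is
\[
c_\Phi=\frac1{|W|}\sum_{\substack{S\subset\Phi^+\\ S\text{ a basis of }\fa^*}}\frac1{|\det S|},\qquad \det S=\det\big(\alpha(\beta^\vee)\big)_{\alpha\in S,\ \beta\in\Delta}.
\]
Some values are listed below.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccc}
\Phi & A_{m-1} & B_2 & G_2 & B_3 & C_3\\ \hline
c_\Phi & m^{m-3}/m! & 11/32 & 23/24 & 39/64 & 239/384
\end{array}
\]

\subsubsection*{Main result on Hitchin systems}

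\begin{introthm}[Weyl law: Section~\ref{S:weyl}]\label{A}
Let $G$ be semisimple of rank $r\geq2$ and let $d\in\pi_1(G)$. The following hold as $n=\deg(\cL)\to\infty$, with implied constants that depend only on $G$ and $C$.
\begin{enumerate}[(1)]
\item $\dim IH^*(M^d_G)=4^{gr}\,c_\Phi\,n^{2r}+O(n^{2r-1})$.
\item There are non-negative integers $m_k=n^{2r-1}f_\Phi(k/n)+O(n^{2r-2})$ and isomorphisms of rational Hodge structures
\[
IH^i(M^d_G)\simeq R^i\oplus\bigoplus_{k\geq0}H^{i-2k}\big(\Jac(C)^r\big)(-k)^{\oplus m_k},\qquad \dim R^i=O(n^{2r-2}).
\]
\item Uniformly in $p$ and $q$, the Hodge numbers of $IH^*(M^d_G)$ are
\[
h^{p,q}=\binom{2gr}{gr+p-q}\,n^{2r-1}f_\Phi(p/n)+O(n^{2r-2}).
\]
\end{enumerate}
\end{introthm}

\begin{remark}
The main terms depend only on the root system. So degree independence holds to leading order for every group, although the shape of the Decomposition Theorem may depend on $d$ (see \cite[\S1]{dCFFM}). The main terms are not invariant under Langlands duality, since $c_{B_3}\neq c_{C_3}$.
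\end{remark}

\subsubsection*{Dependence on the twist}

The expansion that begins in Theorem~\ref{A}(1) terminates.

\begin{introthm}[Quasi-polynomiality: Section~\ref{S:twist}]\label{B}
Let $G$ be semisimple and let $d\in\pi_1(G)$. There are positive integers $n_0$ and $D$ with the following properties. For $n\geq n_0$, the Hodge structure $IH^*(M^d_{G,\cL})$ depends on $\cL$ only through $n$. For each $n_1\geq n_0$, its Hodge polynomial at $n=n_1+Dm$, $m\geq0$, is a finite sum
\[
\sum_{p,q}h^{p,q}u^pv^q=\sum_{j}(uv)^{jm}R_j(m),\qquad R_j\in\bQ(u,v)[m].
\]
Moreover, $\dim IH^*(M^d_{G,\cL})$ is a quasi-polynomial in $n$ for $n\geq n_0$.
\end{introthm}

\subsubsection*{The projective line}

Let $w\in W$, and let $\lambda\in X_*$ be fixed by $w$. Let $o$ be an orbit of $w$ on $\Phi/\{\pm1\}$ and let $\alpha$ be a root in it. Then $w^{|o|}\alpha=\epsilon_o\alpha$ for a sign $\epsilon_o$. Set
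\[
a_o=x^{|o|\min\{(|\alpha(\lambda)|-1)_+,\,n\}},\qquad b_o=\big(\epsilon_o\,x^{|o|}\big)^n,
\]
and
\begin{equation}\label{E:defU}
U_G(w,\lambda)=\sum_S\ \prod_{o\in S}(a_o-b_o)\prod_{o\notin S}b_o .
\end{equation}
Here $S$ runs over the sets of orbits whose roots span $\bR\Phi$.

\begin{introthm}[Genus zero: Theorem~\ref{T:P1}]\label{C}
Let $C=\mathbb P^1$ and $\cL=\mathcal O(n)$ with $n\geq1$. For every semisimple group $G$ and every $d\in\pi_1(G)$, the intersection cohomology of $M^d_G$ is of Tate type, it vanishes in odd degrees, and
\[
\sum_k\dim IH^{2k}(M^d_G)\,x^k=\frac1{|W|}\sum_{w\in W}\frac1{\det(1-xw\mid\fa)}\sum_{\substack{\lambda\in X_*,\ w\lambda=\lambda\\ \lambda\mapsto d}}U_G(w,\lambda).
\]
Only finitely many terms are non-zero.
\end{introthm}

For instance, when $n=1$ the formula gives $1+x+2x^2$ for $\mathrm{Sp}_4$ and $1+x+2x^2+3x^3+5x^4$ for $G_2$; see Example~\ref{X:G2}.

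\begin{remark}
We do not obtain the exact Betti numbers in positive genus. The coefficients in Theorem~\ref{B} involve the classes of finitely many Brill--Noether stacks, which we do not evaluate. Our estimates are not uniform in $g$, and the canonical case $\cL=\omega_C$ is not covered.
\end{remark}

\subsubsection*{Comparison with earlier work}

\begin{itemize}
\item For $\mathrm{GL}_m$, the formula of \cite{MS,MO} is exact in every genus. It is the plethystic logarithm of a sum over partitions. For the projective line see also \cite{Ra,P1}. In type $A$ a spanning set of roots is a connected graph, and our sums over $S$ take the place of the logarithm.
\item For general $G$ and no Higgs field, the series of the semistable stack is given by the recursion of Harder--Narasimhan and Atiyah--Bott \cite{HN,AB}; see \cite{LS} for Hodge numbers. With a Higgs field, Jakob--Yun \cite{JY} relate the cohomology of parabolic Higgs moduli to the number of absolutely indecomposable $G$-bundles.
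\item The search for limit shapes of Betti numbers of Higgs moduli spaces and related varieties was begun by Hausel and Rodriguez Villegas \cite{HRV}.
\end{itemize}

\subsubsection*{Outline of the proof}

We truncate the stack of all Higgs bundles by a permutohedron of size $n$. At this size, the Harder--Narasimhan point of $(E,\phi)$ lies in the polytope if and only if that of $E$ does. The resulting stack therefore has two stratifications. The first expresses its class through semistable Higgs bundles for Levi subgroups. In the second, almost all strata parametrize bundles induced from the maximal torus, and the remaining ones fall into finitely many types. Equating the two gives a recursion, which we solve by expanding over sets of roots. We pass to intersection cohomology by \cite{BDIKP}.

The comparison of the two truncations has its origin in Arthur's work \cite{Ar}, and was used for vector bundles by Chaudouard \cite{Ch} and Mozgovoy--Schiffmann \cite{MS}. The expansion is a root-theoretic form of Mayer's cluster expansion \cite{May}.

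\subsection{Notation and setup}

We work over the complex numbers, and cohomology has rational coefficients. We fix a point $c_0\in C$. Unless stated otherwise, $G$ is now a connected reductive group, with a maximal torus $T$, a Borel subgroup $B\supset T$ and a pinning. We keep the notation $\Phi$, $\Delta$, $W$, $N$, $X_*$, $\fa$. If $Q^\vee$ is the coroot lattice, then $\pi_1(G)=X_*/Q^\vee$.

Levi subgroups $L\subset G$ are assumed to contain $T$. Their root systems $\Phi_L$ are the intersections of $\Phi$ with linear subspaces. We use the notation $W_L$, $N_L$, $Q_L^\vee$, and also $\Delta_L$ when $L$ is standard. We have $\fa=\fa_L\oplus\fa^L$, where $\fa_L$ is the common kernel of $\Phi_L$ and $\fa^L=Q_L^\vee\otimes\bR$. Accordingly we write $\xi=\xi_L+\xi^L$, and we put $r_L=\dim\fa^L$. The \emph{slope} of $e\in\pi_1(L)$ is $\bar e=\lambda_L$, where $\lambda\in X_*$ is any lift of $e$.

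We give $\fa^L$ the measure for which $Q_L^\vee$ has covolume one. The projection embeds $Q^\vee/Q_L^\vee$ as a lattice in $\fa_L\cap\fa^G$, and we give this lattice covolume one. The product of these two measures is the measure on $\fa^G$.

For a parabolic subgroup $P$ with Levi subgroup $L$, let $\fa_P^+\subset\fa_L$ be the open cone on which the roots of the unipotent radical are positive. Let $\varpi_\alpha$, for $\alpha\in\Delta$, be the fundamental weights, taken to vanish on $\fa_G$. We write $\xi\leq\eta$ if $\eta-\xi$ is a non-negative combination of simple coroots.

\begin{context}\label{ctx}
We fix $d\in\pi_1(G)$ and an automorphism $\theta$ of $G$ of finite order that preserves the pinning and $d$. It acts on all the moduli stacks and spaces below by extension of structure group. It is needed for the inductive proofs of Theorems~\ref{B} and~\ref{C}. For Theorem~\ref{A} one may take $\theta=1$ throughout.
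\end{context}

\section{Root systems}

\subsection{The permutohedron}

The first lemma is classical.

\begin{lemma}\label{L:pos}
Let $I\subset\Delta$ and $\xi\in\fa^G$. If $\alpha(\xi)\geq0$ for $\alpha\in I$, and $\varpi_\alpha(\xi)\geq0$ for $\alpha\notin I$, then $\xi\geq0$.
\end{lemma}

\begin{proof}
Put $\xi'=\sum_{\alpha\in I}\varpi_\alpha(\xi)\alpha^\vee$. The off-diagonal Cartan integers are non-positive, so $\alpha(\xi')\geq\alpha(\xi)\geq0$ for $\alpha\in I$. The inverse of a Cartan matrix has non-negative entries, so $\xi'\geq0$.
\end{proof}

Let $\rho^\vee$ be half the sum of the positive coroots. The \emph{permutohedron} of $G$ is the Minkowski sum
\[
\Pi_G=\sum_{\alpha\in\Phi^+}\big[-\tfrac12\alpha^\vee,\tfrac12\alpha^\vee\big]\subset\fa^G .
\]
It is the convex hull of $W\rho^\vee$. A dominant point $\xi$ belongs to it if and only if $\xi\leq\rho^\vee$.

\begin{lemma}\label{L:slice}
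Let $L$ be a Levi subgroup and let $\xi\in\fa^G$. Suppose that the roots $\alpha\in\Phi_L$ with $|\alpha(\xi)|\leq1$ span $\bR\Phi_L$. Then $\xi^L\in\Pi_L$, and
\[ \xi\in\Pi_G\iff\xi_L\in\Pi_G . \]
\end{lemma}

\begin{proof}
We may assume that $\xi^L$ is dominant for $L$. If a simple root of $L$ had value greater than $1$ at $\xi$, so would every positive root of $L$ in which it occurs. This contradicts the hypothesis. Thus $\rho_L^\vee-\xi^L$ is dominant for $L$. By Lemma~\ref{L:pos} we get $\xi^L\leq\rho^\vee_L$, that is, $\xi^L\in\Pi_L$.

The projection to $\fa_L$ is the average over $W_L$, so it maps each $W_L$-stable convex set into itself. This proves the implication from left to right. For the converse, write $\Pi_G=\Pi_L+\Pi'$, where $\Pi'$ is the sum of the segments for the roots outside $\Phi_L$. The polytopes $\Pi_G$ and $\Pi'$ have the same projection to $\fa_L$, and $\Pi'$ is $W_L$-stable. So $\xi_L\in\Pi_G$ implies $\xi_L\in\Pi'$, and then $\xi=\xi^L+\xi_L\in\Pi_G$.
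\end{proof}

\subsection{Cluster integrals}

Let $\kappa_G(\xi)=\sum_{\alpha\in\Phi^+}\min\{|\alpha(\xi)|,1\}$. For a Levi subgroup $L$, set
\[
V_L(\xi,s)=\sum_{\substack{S\subset\Phi_L^+\\ S\text{ spans }\bR\Phi_L}}e^{-s(N_L-|S|)}\prod_{\alpha\in S}\big(e^{-s\min\{|\alpha(\xi)|,1\}}-e^{-s}\big).
\]
This depends only on $\xi^L$, and it vanishes unless $\xi$ satisfies the hypothesis of Lemma~\ref{L:slice}. So we may define
\[
\Omega_L(s)=\frac1{|W_L|}\int_{\fa^L}V_L(\xi,s)\,d\xi=\frac1{|W_L|}\int_{\Pi_L}V_L(\xi,s)\,d\xi .
\]

\begin{prop}\label{P:cluster}
We have
\[
\frac1{|W|}\int_{\Pi_G}e^{-s\kappa_G(\xi)}\,d\xi=\sum_{P\supset B}\vol(\Pi_G\cap\fa_P^+)\,e^{-s(N-N_L)}\,\Omega_L(s),
\]
where $L$ denotes the Levi subgroup of $P$.
\end{prop}

\begin{proof}
Write each factor of $e^{-s\kappa_G(\xi)}$ as $(e^{-s\min\{|\alpha(\xi)|,1\}}-e^{-s})+e^{-s}$. Expand the product, and group the subsets $S\subset\Phi^+$ by their linear span. This gives
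\[
e^{-s\kappa_G(\xi)}=\sum_Le^{-s(N-N_L)}V_L(\xi,s).
\]
By Lemma~\ref{L:slice}, the integral of $V_L$ over $\Pi_G$ is $\vol(\Pi_G\cap\fa_L)\,|W_L|\,\Omega_L(s)$. Up to a null set, $\fa_L$ is the disjoint union of the cones $\fa_P^+$ for the parabolic subgroups $P$ with Levi subgroup $L$. Finally, the $W$-orbit of such a $P$ has $|W|/|W_L|$ elements, exactly one of which is standard.
\end{proof}

Now let $G$ be semisimple of rank $r\geq2$. Expanding the products shows that $\Omega_L$ is the Laplace transform of a finite signed measure $\omega_L$ on $[0,N_L]$. We put
\[
t(u)=\frac{u_+^{r-1}}{(r-1)!},\qquad f_L=t*\omega_L .
\]
The function $f_L$ is locally Lipschitz and vanishes on $(-\infty,0]$. Its Laplace transform is $s^{-r}\Omega_L(s)$. In particular, $f_G$ is the function $f_\Phi$ of Definition~\ref{D:shape}.

\begin{lemma}\label{L:shape}
The function $f_\Phi$ is piecewise polynomial and supported on $[0,N]$. Its integral is $c_\Phi$.
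\end{lemma}

\begin{proof}
The measure $\omega_G$ is a linear combination of images of Lebesgue measure on polytopes under affine functions. Hence $f_\Phi$ is piecewise polynomial. A spanning set has at least $r$ elements, so $\Omega_G(s)=O(s^r)$. The moments of $\omega_G$ of order less than $r$ therefore vanish, and $f_\Phi(u)=0$ for $u\geq N$. The integral of $f_\Phi$ is $\lim_{s\to0}s^{-r}\Omega_G(s)$. Only bases $S$ contribute to this limit, and for a basis we have $\int_\fa\prod_{\alpha\in S}(1-|\alpha(\xi)|)_+\,d\xi=1/|\det S|$.
\end{proof}

\section{The stack of \texorpdfstring{$G$}{G}-Higgs bundles}

We write $\Higgs^d_G$ for the stack of $\cL$-valued $G$-Higgs bundles of degree $d$. We use the following facts from \cite[Theorems B and C]{dCFFM}. The semistable locus $\Higgs_G^{d,ss}$ is smooth and irreducible of dimension $n\dim G$, and the stable locus is dense in it. The good moduli space $M^d_G$ is quasiprojective of dimension $n\dim G+\dim Z_G$. The Hitchin morphism $h\colon M^d_G\to A$ is proper.

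\subsection{Classes of stacks}\label{SS:classes}

Let $K$ be the $\bQ$-vector space whose basis is the set of classes of simple polarizable rational Hodge structures of weight $0$ or $1$. Every simple polarizable Hodge structure is of the form $V(-k)$ for a unique basis element $[V]$ and a unique $k$. We give it the class $[V]x^k$.

Let $H$ be a graded-polarizable mixed Hodge structure with an automorphism $\theta$ of finite order. We set
\[
[H]_\theta=\sum_{V\text{ simple}}\frac{\tr(\theta\mid H_V)}{\dim V}\,[V]\in K[x^{\pm1}],
\]
where $H_V$ is the $V$-isotypic part of $\mathrm{gr}^WH$. This is additive in exact sequences. It is multiplicative in tensor products when one factor is of Tate type.

For a stack $\sX$ of finite type with affine stabilizers and an action of $\theta$, define two elements of $K((x))$:
\[
\EE(\sX,\theta)=\sum_i(-1)^i[H^i_c(\sX)^\vee]_\theta,\qquad \PP(\sX,\theta)=\sum_i(-1)^i[H^i(\sX)]_\theta .
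\]
The second is used only for smooth $\sX$. See \cite{Tu} for Hodge theory on stacks. We omit $\theta$ when it is trivial. The following standard rules apply to $\theta$-equivariant data.
\begin{enumerate}[(i)]
\item $\EE$ is additive over finite stratifications. Strata that are moved by $\theta$ contribute zero.
\item If $\sX$ is smooth of pure dimension $m$, then $\PP(\sX,\theta)=x^m\EE(\sX,\theta)$.
\item If $\sY\to\sX$ is an iterated torsor under vector bundles or vector bundle stacks, of relative dimension $m$, then $\EE(\sY,\theta)=x^{-m}\EE(\sX,\theta)$.
\item If $\sY\to\sX$ is a torsor under a Levi subgroup $L$, then $\EE(\sY,\theta)=\EE(L,\theta)\EE(\sX,\theta)$. Here $\EE(L,\theta)$ is a non-zero Laurent polynomial, and $\EE(L)=x^{-\dim L}\prod_{i=1}^{\dim T}(1-x^{d_i})$, where the $d_i$ are the degrees of $L$.
\end{enumerate}
Rule (iv) follows from the Leray spectral sequence, because $L$ is connected.

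\subsection{Intersection cohomology}

\begin{lemma}\label{L:pure}
The Hodge structure $IH^i(M^d_G)$ is pure of weight $i$.
\end{lemma}

\begin{proof}
The direct image of the intersection complex under $h$ is pure. It is equivariant for the $\mathbb G_m$-action that contracts $A$ to the origin, so its global cohomology equals its stalk at the origin. The first description gives weights $\geq i$ on $IH^i$, and the second gives weights $\leq i$.
\end{proof}

Call a pair $(L,e)$ \emph{admissible} if $L$ is a Levi subgroup, $e\in\pi_1(L)$ maps to $d$, and $\bar e=\bar d$. If $\sigma\in W\rtimes\langle\theta\rangle$ preserves $L$, let $\epsilon_L(\sigma)$ be the sign by which $\sigma$ acts on the polynomial $\prod_{\alpha\in\Phi^+\setminus\Phi_L}\alpha$. This sign is trivial when $\sigma$ preserves a parabolic subgroup with Levi subgroup $L$. In particular it is trivial on $W_L$.

\begin{thm}[{Cohomological integrality \cite[Theorem 9.1.12, Remark 9.1.10]{BDIKP}}]\label{T:int}
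Cohomological Hall induction gives an isomorphism of graded Hodge structures
\[
\Big(\bigoplus_{(L,e)\text{ admissible}}IH^*(M^e_L)\otimes H^*(BZ_L^\circ)\otimes\epsilon_L^{\,n}\,[-2c_L](-c_L)\Big)^{W}\xrightarrow{\ \sim\ }H^*(\Higgs_G^{d,ss}),
\]
where $c_L=n(N-N_L)$.
\end{thm}

The theorem in \cite{BDIKP} concerns smooth almost orthogonal stacks, and its hypotheses are checked there for $\Higgs_G^{d,ss}$ when $n>2g-2$. The special faces of that paper are the $W$-orbits of admissible pairs. Each of them contributes, because the stable locus of $\Higgs_L^{e,ss}$ is dense. To identify the sign, let $\beta$ be a weight of $Z_L^\circ$ on $\fg$ and let $F$ be an $L$-bundle. The part of weight $\beta$ of the tangent complex has rank
\[
\chi(F(\fg_\beta)\otimes\cL)-\chi(F(\fg_\beta))=n\dim\fg_\beta .
\]
So the cotangent sign representation is $\epsilon_L^{\,n}$.

The isomorphism is $\theta$-equivariant. Indeed, it is built from the correspondences $\Higgs_L\leftarrow\Higgs_P\to\Higgs_G$ and from a choice of line bundles on $\Higgs_L^{e,ss}$ whose Chern classes span $H^2(BZ_L^\circ)$; see \cite[\S1.2]{BDIKP}. We take the line bundles $F\mapsto F(\psi)_{c_0}$, for $\psi$ a character of $L$. Every automorphism of $(G,T)$ carries these data for $(L,P,e)$ to the same data for its image.

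Suppose that $\sigma\in W\theta$ fixes a pair $(L,e)$. Inner automorphisms of $L$ act trivially on $M_L^e$. So $\sigma$ acts on $M_L^e$ through the pinned automorphism of $L$ attached to the coset $W_L\sigma$, which has finite order. Put
\[
I_L(e,\sigma)=\frac{\sum_i(-1)^i[IH^i(M^e_L)]_\sigma}{\det(1-x\sigma\mid\fa_L)} .
\]
Taking the trace of $\theta$ in Theorem~\ref{T:int} gives
\begin{equation}\label{E:int}
\PP(\Higgs_G^{d,ss},\theta)=\frac1{|W|}\sum_{\sigma\in W\theta}\ \sum_{\substack{(L,e)\text{ admissible}\\ \text{fixed by }\sigma}}\epsilon_L(\sigma)^n\,x^{n(N-N_L)}\,I_L(e,\sigma).
\end{equation}

\subsection{Two Harder--Narasimhan stratifications}

A \emph{type} is a pair $(P,e)$, where $P\supset B$ is a parabolic subgroup with Levi subgroup $L$, and $e\in\pi_1(L)$ satisfies $\bar e\in\fa_P^+$. We recall two standard facts.
\begin{itemize}
\item Every Higgs bundle $(E,\phi)$ has a unique reduction to a standard parabolic subgroup $P$, compatible with $\phi$, whose Levi quotient is semistable of a degree $e$ such that $(P,e)$ is a type. This defines a stratification of $\Higgs_G$, whose strata are the stacks of such reductions. See \cite{DP}, \cite[\S4]{HZ} and \cite[\S5.4]{dCFFM}. For $\phi=0$ one gets the usual strata $\Bun_G^{P,e}$, which are of finite type \cite{Be}.
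\item If $(F,\phi)$ is a semistable $L$-Higgs bundle and $V$ is an irreducible representation of $L$, then the Higgs vector bundle $F(V)$ is semistable \cite{BP}.
\end{itemize}
Consequently, if $(E,\phi)$ has type $(P,e)$ and $V$ is a representation of $G$, then $E(V)$ has a $\phi$-stable filtration with semistable quotients. Their slopes are the values at $\bar e$ of the weights of $V$. We call $\bar e$ the \emph{Harder--Narasimhan point} of $(E,\phi)$.

\begin{lemma}\label{L:compare}
Let $(E,\phi)$ have degree $d$. Let $\mu$ and $\nu$ be the Harder--Narasimhan points of $E$ and of $(E,\phi)$. Then $\mu\in\bar d+n\Pi_G$ if and only if $\nu\in\bar d+n\Pi_G$.
\end{lemma}

\begin{proof}
Consider any reduction of $E$ to a standard parabolic subgroup with Levi subgroup $L$, compatible with $\phi$ and of degree $e$. We claim that $\bar e\leq\nu$. Let $\alpha\notin\Delta_L$, and let $V$ be an irreducible representation of highest weight $m\varpi_\alpha$ with $m>0$. The highest weight line gives a $\phi$-stable line subbundle of $E(V)$ of degree $m\varpi_\alpha(\bar e)$. The filtration above shows that this degree is at most $m\varpi_\alpha(\nu)$. For $\alpha\in\Delta_L$ we have $\alpha(\nu-\bar e)=\alpha(\nu)\geq0$. The claim follows from Lemma~\ref{L:pos}.

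Put $\tau=\bar d+n\rho^\vee$. We must show that $\mu\leq\tau$ if and only if $\nu\leq\tau$. Apply the claim to the Higgs bundle $(E,0)$ and to the Harder--Narasimhan reduction of $(E,\phi)$. This gives $\nu\leq\mu$, which proves one implication.

Conversely, suppose that $\nu\leq\tau$. Let $I=\{\alpha\in\Delta:\alpha(\mu)\leq n\}$, and let $Q$ be the standard parabolic subgroup whose Levi subgroup has simple roots $I$. The Harder--Narasimhan reduction of $E$ induces a reduction $E_Q$. All the slopes of $\ad(E)/\ad(E_Q)$ are less than $-n$, so $E_Q$ is compatible with $\phi$. The slope of $E_Q$ has the same value as $\mu$ under $\varpi_\alpha$ for $\alpha\notin I$. The claim therefore gives
\[
\varpi_\alpha(\mu)\leq\varpi_\alpha(\nu)\leq\varpi_\alpha(\tau)\qquad(\alpha\notin I).
\]
For $\alpha\in I$ we have $\alpha(\tau-\mu)=n-\alpha(\mu)\geq0$. By Lemma~\ref{L:pos}, $\mu\leq\tau$.
\end{proof}

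Let $\cT_n$ be the finite set of $\theta$-fixed types $(P,e)$ such that $e$ maps to $d$ and $\bar e\in\bar d+n\Pi_G$. Let $\sX_{P,e}\subset\Higgs_G^d$ be the substack of all pairs $(E,\phi)$ with $E\in\Bun_G^{P,e}$.

\begin{prop}\label{P:main}
With $L$ denoting the Levi subgroup of $P$, we have
\begin{equation}\label{E:main}
\sum_{(P,e)\in\cT_n}x^{n(N-N_L)}\,\PP(\Higgs_L^{e,ss},\theta)=\sum_{(P,e)\in\cT_n}x^{n\dim G}\,\EE(\sX_{P,e},\theta).
\end{equation}
\end{prop}

\begin{proof}
Let $\sX\subset\Higgs_G^d$ be the substack defined by the equivalent conditions of Lemma~\ref{L:compare}. It is of finite type. Stratifying by the type of $E$ shows that the right-hand side of \eqref{E:main} is $x^{n\dim G}\EE(\sX,\theta)$.

Now stratify by the type of $(E,\phi)$. The stratum of type $(P,e)$ is the stack of $P$-Higgs bundles whose Levi quotient $(F,\phi)$ lies in $\Higgs_L^{e,ss}$. Filter the unipotent radical of $P$ by its lower central series, and let $V$ be a graded piece. The lifting problem across $V$ is governed by the complex $F(V)\to F(V)\otimes\cL$, placed in degrees $0$ and $1$. Its $\mathbb H^2$ is Serre dual to the space of morphisms of Higgs bundles
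\[
(F(V),\phi)\longrightarrow(\omega_C\otimes\cL^{-1},0).
\]
This space is zero, because the source is a sum of semistable Higgs bundles of positive slope and the target has negative degree. So the lifts form a torsor under a vector bundle stack of dimension $n\dim V$.

The stratum is thus an iterated torsor over $\Higgs_L^{e,ss}$ of relative dimension $n(N-N_L)$. Since $\dim G=\dim L+2(N-N_L)$, rules (ii) and (iii) show that the left-hand side of \eqref{E:main} is also $x^{n\dim G}\EE(\sX,\theta)$.
\end{proof}

\subsection{Finiteness of the strata up to translation}

The right-hand side of \eqref{E:main} has about $n^{r_G}$ terms. The next proposition shows that, up to powers of $x$, they take finitely many values. We call a subset of a finitely generated abelian group \emph{polyhedral} if it is defined by finitely many rational linear equalities and inequalities inside a coset of a subgroup of finite index.

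\begin{prop}\label{P:finite}
There is an integer $n_0$ such that, for each $P$, the set of pairs $(e,n)$ with $n\geq n_0$ and $(P,e)\in\cT_n$ is a finite disjoint union of polyhedral subsets of $\pi_1(L)^\theta\times\bZ$, on each of which
\[
x^{n\dim G}\,\EE(\sX_{P,e},\theta)=x^{\ell(e,n)}\,\frac{b}{\EE(L',\theta)} .
\]
Here $b\in K[x^{\pm1}]$ and the Levi subgroup $L'$ do not depend on $e$, $n$ or $\cL$. The function $\ell$ is affine, and
\[
\ell(e,n)=n\,\kappa_G(\bar e/n)+O(1).
\]
Moreover, there is a constant $c$ with the following property. If $\theta=1$, and if $\alpha(\bar e)>c$ and $|\alpha(\bar e)-n|>c$ for all $\alpha\in\Phi^+$, then
\[
\frac b{\EE(L')}=\EE(\Bun_T^0)=x^{(1-g)\dim T}\,\frac{\PP(\Jac(C)^{\dim T})}{(1-x)^{\dim T}} .
\]
\end{prop}

\begin{proof}
\emph{Step 1: splitting the bundle.} Put $c_1=(2g-2)_+$ and $I=\{\alpha\in\Delta:\alpha(\bar e)\leq c_1\}$. Let $Q\supset P$ be the standard parabolic subgroup whose Levi subgroup $L'$ has simple roots $I$, and let $\fu$ be its nilradical. Let $\sS\subset\Bun_{L'}$ be the stratum of type $(P\cap L',e)$. Then $\Bun_G^{P,e}$ is the stack of $Q$-bundles whose Levi quotient $F$ lies in $\sS$.

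For $F\in\sS$, all the slopes of $F(\fu)$ exceed $2g-2$. Hence $H^1(C,F(V))=0$ for each graded piece $V$ of $\fu$. It follows that the morphism $\sS\to\Bun_G^{P,e}$, $F\mapsto F\times^{L'}G$, is an iterated torsor under vector bundles. Its relative dimension is $\chi(F(\fu))$.

\emph{Step 2: the critical weights.} Decompose $\fg=\bigoplus_\beta\fg_\beta$ under $Z_{L'}^\circ$, and view each $\beta$ as a linear form on $\fa$ that vanishes on $\fa^{L'}$. By the choice of $I$, the component $\bar e^{L'}$ is bounded. So the slopes of $F(\fg_\beta)$ lie within a bounded distance of $\beta(\bar e)$. There is therefore an integer $c_2$, depending only on $G$ and $g$, such that
\begin{align*}
H^1(C,F(\fg_\beta)\otimes\cL)&=0\quad\text{if }\beta(\bar e)+n>c_2,\\
H^0(C,F(\fg_\beta)\otimes\cL)&=0\quad\text{if }\beta(\bar e)+n<-c_2 .
\end{align*}
Call $\beta$ \emph{large} in the first case, and \emph{critical} if $|\beta(\bar e)+n|\leq c_2$. Let $V$ be the sum of the $\fg_\beta$ with $\beta$ critical. Let $\sY(e,\cL)$ be the stack of pairs $(F,s)$ with $F\in\sS$ and $s\in H^0(C,F(V)\otimes\cL)$.

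The pullback of $\sX_{P,e}$ to $\sS$ is a vector bundle over $\sY(e,\cL)$, and all these constructions are $\theta$-equivariant. By rule (iii), $x^{n\dim G}\EE(\sX_{P,e},\theta)=x^{\ell}\,\EE(\sY(e,\cL),\theta)$, where
\[
\ell=n\dim G+\chi(F(\fu))-\sum_{\beta\text{ large}}\chi(F(\fg_\beta)\otimes\cL).
\]
Prescribing $I$ and the sets of large and critical weights cuts our set of pairs $(e,n)$ into finitely many polyhedral pieces. By Riemann--Roch, $\ell$ is affine on each piece. Up to a bounded error it equals
\[
n\dim G+\sum_{\alpha\in\Phi^+}\alpha(\bar e)-n\dim T-\sum_{\alpha\in\Phi}\big(n+\alpha(\bar e)\big)_+=\sum_{\alpha\in\Phi^+}\min\{\alpha(\bar e),n\}.
\]

\emph{Step 3: translations.} Fix one piece, and consider the group
\[
\Lambda=\{(\gamma,m)\in X_*(Z^\circ_{L'})^\theta\times\bZ:\ \beta(\gamma)+m=0\text{ for all critical }\beta\}.
\]
Let $(\gamma,m)\in\Lambda$, and let $\mathcal N$ be a line bundle of degree $k$. Twisting $F$ by the $Z_{L'}^\circ$-bundle $\gamma(\mathcal N)$ gives a $\theta$-equivariant isomorphism
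\begin{equation}\label{E:twist}
\sY(e,\cL)\simeq\sY(e+k\gamma,\ \cL\otimes\mathcal N^m).
\end{equation}
The homomorphism
\[
(e,n)\longmapsto\big((\alpha(\bar e))_{\alpha\in I},\ (\beta(\bar e)+n)_{\beta\text{ critical}}\big)
\]
on $\pi_1(L)^\theta\times\bZ$ has discrete image and is bounded on our piece. Its kernel contains $\Lambda$ with finite index. So the piece meets only finitely many cosets of $\Lambda$, and we subdivide it along these cosets.

If $m=0$ for every element of $\Lambda$, then $n$ is bounded on the piece, and we discard the piece by increasing $n_0$. Otherwise, \eqref{E:twist} with $k=0$ shows that $\sY(e,\cL)$ depends on $\cL$ only through its degree, because $\Jac(C)$ is divisible. Then \eqref{E:twist} with $k=1$ shows that $\EE(\sY(e,\cL),\theta)$ is constant on each coset.

\emph{Step 4: the denominator.} Let $\sY'\to\sY(e,\cL)$ be the $L'$-torsor of trivializations of $F$ at $c_0$. An automorphism of $F$ that is trivial at $c_0$ is unipotent, because its characteristic polynomial in a faithful representation is constant along $C$. So $\sY'$ has unipotent stabilizers. Stratifying it into gerbes over algebraic spaces shows that $H^*_c(\sY')$ is finite-dimensional. By rule (iv) we may take $b=\EE(\sY',\theta)$.

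For the last assertion, take $c=\max\{c_1,c_2\}$ and $n_0>c$. The stated inequalities then force $L'=T$ and $V=0$. Thus $\sY(e,\cL)=\Bun_T^e\simeq\Jac(C)^{\dim T}\times BT$.
\end{proof}

\section{The Weyl law}\label{S:weyl}

\begin{context}
In this section $G$ is semisimple of rank $r\geq2$, and $\theta=1$.
\end{context}

We give $K\otimes\bR$ the norm $\|\sum a_V[V]\|=\sum|a_V|\dim V$. For $F\in K((x))$ we write $F_k$ for the coefficient of $x^k$. Put
\[
J=\sum_i(-1)^i\big[H^i(\Jac(C)^r)(\lfloor i/2\rfloor)\big]\in K .
\]
This is the value of $\PP(\Jac(C)^r)$ at $x=1$, and $\|J\|=4^{gr}$.

\subsection{The semistable stacks}

\begin{prop}\label{P:stack}
For every Levi subgroup $L\subset G$, uniformly in $e\in\pi_1(L)$ and in $k\leq n\dim G$, we have
\[
\PP(\Higgs_L^{e,ss})_k=n^{r+r_L-1}f_L(k/n)\,J+O(n^{r+r_L-2}).
\]
\end{prop}

\begin{proof}
Twisting by $Z_L^\circ$-bundles shows that the stack depends only on the class of $e$ in the finite group $\pi_1(L)/X_*(Z_L^\circ)$. So uniformity in $e$ is automatic. We argue by induction on $r_L$. Put $u=k/n$, and compare the coefficients of $x^k$ in the identity \eqref{E:main} for the group $L$ and the degree $e$.

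\emph{The right-hand side.} Call a type $(P,e')$ \emph{generic} if it satisfies the inequalities at the end of Proposition~\ref{P:finite}. For fixed $P$, the slopes $\bar e'$ are distinct points of a translate of a lattice in $\bar e+\fa^L$. The slope of a non-generic type lies within bounded distance of a hyperplane $\alpha=0$ or $\alpha=n$. So there are $O(n^{r_L-1})$ non-generic types. Each contributes $O(n^{r-1})$, because $\EE(L')$ has exactly $r$ factors $1-x^{d_i}$ and $\ell$ is bounded below.

A generic type is of the form $(B\cap L,\lambda)$, where $\lambda$ is a dominant point of $\bar e+n\Pi_L$ in a fixed coset of $Q_L^\vee$. It contributes
\[
n^{r-1}\,t\big(u-\kappa_L(\lambda/n)\big)\,J+O(n^{r-2}).
\]
The functions $t$ and $\kappa_L$ are Lipschitz on bounded sets. Comparing the Riemann sum with the integral, we find that the coefficient on the right-hand side is
\begin{equation}\label{E:right}
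n^{r+r_L-1}\,\frac J{|W_L|}\int_{\Pi_L}t\big(u-\kappa_L(\xi)\big)\,d\xi+O(n^{r+r_L-2}).
\end{equation}

\emph{The left-hand side.} The type $(L,e)$ contributes $\PP(\Higgs_L^{e,ss})_k$. Let $P\subsetneq L$ be a standard parabolic subgroup with Levi subgroup $L_1$. The degrees $e'\in\pi_1(L_1)$ above $e$ form a torsor under $Q_L^\vee/Q_{L_1}^\vee$. So the number of types $(P,e')$ that occur is
\[
n^{r_L-r_{L_1}}\vol(\Pi_L\cap\fa_P^+)+O(n^{r_L-r_{L_1}-1}).
\]
By the inductive hypothesis, their total contribution is
\begin{equation}\label{E:left}
n^{r+r_L-1}\vol(\Pi_L\cap\fa_P^+)\,f_{L_1}(u-N_L+N_{L_1})\,J+O(n^{r+r_L-2}).
\end{equation}

\emph{Conclusion.} Apply Proposition~\ref{P:cluster} to $L$, divide by $s^r$ and invert the Laplace transform. This gives
\[
\frac1{|W_L|}\int_{\Pi_L}t\big(u-\kappa_L(\xi)\big)\,d\xi=f_L(u)+\sum_{P\subsetneq L}\vol(\Pi_L\cap\fa_P^+)\,f_{L_1}(u-N_L+N_{L_1}).
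\]
Subtracting the terms \eqref{E:left} from \eqref{E:right} proves the proposition. When $r_L=0$ there are no such terms, so the argument also starts the induction.
\end{proof}

\subsection{The moduli space}

\begin{proof}[Proof of Theorem~\ref{A}]
By Theorem~\ref{T:int} and Lemma~\ref{L:pure}, the cohomology of each stack $\Higgs_L^{e,ss}$ is pure. So $\|\PP(\Higgs_L^{e,ss})_k\|$ is the sum of its Betti numbers in degrees $2k$ and $2k+1$.

Theorem~\ref{T:int} for the group $L$ shows that $IH^*(M_L^e)\otimes H^*(BZ_L^\circ)$ is a direct summand of $H^*(\Higgs_L^{e,ss})$. For $L\neq G$ we have $r_L\leq r-1$. By Proposition~\ref{P:stack}, this summand then has dimension $O(n^{2r-2})$ in each degree up to $2n\dim G+1$. Since $\dim M_G^d=n\dim G$, no other degrees matter. Theorem~\ref{T:int} and Proposition~\ref{P:stack} for $G$ now give, for all $k$,
\begin{equation}\label{E:IH}
[IH^{2k}(M_G^d)(k)]-[IH^{2k+1}(M_G^d)(k)]=n^{2r-1}f_\Phi(k/n)\,J+O(n^{2r-2}).
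\end{equation}
The two classes on the left have weights $0$ and $1$, so they do not cancel. Considering the multiplicity of the trivial Hodge structure shows that $f_\Phi\geq0$. Taking norms and summing over $k$ gives (1), by Lemma~\ref{L:shape}.

For (2), let $a$ be a large constant and put
\[
m_k=\big\lfloor n^{2r-1}f_\Phi(k/n)-a\,n^{2r-2}\big\rfloor_+ .
\]
Recall that $f_\Phi$ is Lipschitz and that $H^*(\Jac(C)^r)$ lives in boundedly many degrees. By \eqref{E:IH}, each simple Hodge structure occurs in $\bigoplus_kH^{i-2k}(\Jac(C)^r)(-k)^{\oplus m_k}$ at most as often as in $IH^i(M_G^d)$, and the two dimensions differ by $O(n^{2r-2})$. Polarizable Hodge structures are semisimple, so (2) follows.

Finally, (3) follows from (2) and from Vandermonde's identity
\[
\sum_{i-j=p-q}\binom{gr}{i}\binom{gr}{j}=\binom{2gr}{gr+p-q}. \qedhere
\]
\end{proof}

\section{Dependence on the twist}\label{S:twist}

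We return to Context~\ref{ctx}. Consider an invariant of $\cL$ with values in $K((x))$. We call it \emph{regular} if, for $n$ large, it depends only on $n$, and there is an integer $D>0$ such that on each progression $n=n_1+Dm$ it is a finite sum
\[
\sum_{j\in\bZ}x^{jm}R_j(m),\qquad R_j\in\big(K\otimes\bQ(x)\big)[m].
\]
Regular invariants form a $\bQ(x)$-vector space. This space is stable under multiplication by $x^n$ and by quasi-polynomials in $n$.

\begin{prop}\label{P:regular}
The invariants $\PP(\Higgs_G^{d,ss},\theta)$ and $I_G(d,\theta)$ are regular.
\end{prop}

\begin{proof}
A polyhedral set is a finite disjoint union of translates of free commutative monoids; see \cite[Chapter 4]{St}. Suppose that such a set of pairs $(e,n)$ has $n\geq0$ and has finitely many elements for each $n$. Then every generator of these monoids increases $n$. For an affine integer-valued function $\ell$, the series $\sum x^{\ell(e,n)}z^n$ is therefore rational, and its denominator is a product of factors $1-x^iz^j$ with $j>0$. So its coefficients are regular. By Proposition~\ref{P:finite}, the right-hand side of \eqref{E:main} is regular.

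We now use induction on $r_G$, for all $(G,d,\theta)$ at once. Consider the terms on the left-hand side of \eqref{E:main} with a fixed $P\neq G$. The series $\PP(\Higgs_L^{e,ss},\theta)$ is regular by induction. It depends only on the class of $e$ in the finite group $\pi_1(L)^\theta/X_*(Z_L^\circ)^\theta$. The number of types in each class is eventually a quasi-polynomial in $n$, by the first paragraph with $\ell=0$. So the remaining term $\PP(\Higgs_G^{d,ss},\theta)$ is regular.

In \eqref{E:int}, the terms with $L=G$ add up to $I_G(d,\theta)$. The other terms are regular by induction. Hence $I_G(d,\theta)$ is regular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
For $G$ semisimple we have $I_G(d,1)=\sum_i(-1)^i[IH^i(M_G^d)]$. By purity, this class determines each $IH^i(M_G^d)$. The assertion on Hodge polynomials follows from Proposition~\ref{P:regular}, by sending $x$ to $uv$ and a basis element of weight $w$ to $(-1)^w$ times its Hodge polynomial.

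To obtain the total dimension, put $u=v=e^s$ and take the constant term of the Laurent expansion at $s=0$. For each $j$, the constant term of $e^{2jms}R_j(m)$ is a polynomial in $m$.
\end{proof}

\section{The projective line}

\begin{context}
In this section $C=\mathbb P^1$ and $\cL=\mathcal O(n)$ with $n\geq1$. The triple $(G,d,\theta)$ is as in Context~\ref{ctx}.
\end{context}

Let $\sigma\in W\theta$ preserve a Levi subgroup $L$ and fix $\lambda\in X_*$. Define $U_L(\sigma,\lambda)$ by \eqref{E:defU}, using the orbits of $\sigma$ on $\Phi_L/\{\pm1\}$. Suppose that $|\alpha(\lambda)|>n$ for a root $\alpha$ in an orbit $o$. Then $\epsilon_o=1$, because $\sigma$ fixes $\lambda$, and so $a_o=b_o$. Consequently,
\begin{equation}\label{E:supp}
U_L(\sigma,\lambda)\neq0\ \Longrightarrow\ \text{the roots $\alpha\in\Phi_L$ with $|\alpha(\lambda)|\leq n$ span $\bR\Phi_L$.}
\end{equation}
For a $\sigma$-fixed degree $e\in\pi_1(L)$, we set
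\[
\Xi_L(e,\sigma)=\frac1{|W_L|}\sum_{\sigma'\in W_L\sigma}\frac1{\det(1-x\sigma'\mid\fa)}\sum_{\substack{\sigma'\lambda=\lambda\\ \lambda\mapsto e}}U_L(\sigma',\lambda).
\]
This sum is finite, by \eqref{E:supp} and Lemma~\ref{L:slice}.

\begin{thm}\label{T:P1}
We have $I_G(d,\theta)=\Xi_G(d,\theta)$.
\end{thm}

Theorem~\ref{C} is the case where $G$ is semisimple and $\theta=1$, combined with Lemma~\ref{L:pure}.

\begin{proof}
Consider the triples $(\sigma,L,e)$ such that $\sigma\in W\theta$ fixes $(L,e)$, the degree $e$ maps to $d$, and $\bar e\in\bar d+n\Pi_G$. For $F=I$ or $F=\Xi$, put
\[
\Sigma(F)=\frac1{|W|}\sum_{(\sigma,L,e)}\epsilon_L(\sigma)^n\,x^{n(N-N_L)}\,F_L(e,\sigma).
\]
The terms with $L=G$ add up to $F_G(d,\theta)$. By induction on $r_G$, the other terms are the same for $I$ and for $\Xi$. So it suffices to show that the two sides of \eqref{E:main} are $\Sigma(I)$ and $\Sigma(\Xi)$.

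\emph{The left-hand side.} The summand of $\Sigma(I)$ is invariant under conjugation by $W$. We may therefore keep only the triples with $\bar e$ dominant, provided that we replace $1/|W|$ by $1/|W_{L'}|$, where $L'$ is the centralizer of $\bar e$.

For such a triple, $\theta\bar e$ is dominant and $W$-conjugate to $\bar e$. Hence $\theta\bar e=\bar e$ and $\sigma\in W_{L'}\theta$. Let $P'$ be the standard parabolic subgroup with Levi subgroup $L'$, and let $e'$ be the image of $e$ in $\pi_1(L')$. Then $(P',e')\in\cT_n$, and $(L,e)$ is admissible for $(L',e')$. Since $\sigma$ preserves $P'$, the sign $\epsilon_L(\sigma)$ is the same for $L'$ as for $G$. By \eqref{E:int} for $L'$, the triples above a given $(P',e')$ contribute $x^{n(N-N_{L'})}\PP(\Higgs_{L'}^{e',ss},\theta)$. So $\Sigma(I)$ is the left-hand side of \eqref{E:main}.

\emph{The right-hand side.} By Grothendieck's theorem \cite{Gr}, the non-empty strata of $\Bun_G^d$ are the classifying stacks $B\mathrm{Aut}(E_\lambda)$, where $\lambda\in X_*$ is dominant and maps to $d$. The group $\mathrm{Aut}(E_\lambda)$ is the semidirect product of the centralizer $G_\lambda$ and a unipotent group. The corresponding stack $\sX_{P,e}$ is a vector bundle over $B\mathrm{Aut}(E_\lambda)$. It is smooth, and its cohomology is $H^*(BG_\lambda)=H^*(BT)^{W_\lambda}$. Its dimension is
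\[
h^0(\ad(E_\lambda)(n))-h^0(\ad(E_\lambda))=n\dim G-k(\lambda),\qquad k(\lambda)=\sum_{\alpha\in\Phi^+}\min\{(|\alpha(\lambda)|-1)_+,n\}.
\]
By rule (ii) and Molien's formula, a $\theta$-fixed dominant $\lambda$ contributes
\[
\frac{x^{k(\lambda)}}{|W_\lambda|}\sum_{\sigma\in W_\lambda\theta}\frac1{\det(1-x\sigma\mid\fa)} .
\]
Summing over all the $W$-conjugates of $\lambda$, we see that the right-hand side of \eqref{E:main} equals
\begin{equation}\label{E:P1right}
\frac1{|W|}\sum_{\sigma\in W\theta}\frac1{\det(1-x\sigma\mid\fa)}\sum_{\substack{\sigma\lambda=\lambda,\ \lambda\mapsto d\\ \lambda\in\bar d+n\Pi_G}}x^{k(\lambda)} .
\end{equation}

We have $x^{k(\lambda)}=\prod_o\big((a_o-b_o)+b_o\big)$, where $o$ runs over the orbits of $\sigma$ on $\Phi/\{\pm1\}$. Expand the product, and group the sets of orbits by their span. The product of the signs $\epsilon_o$ over the orbits outside $\Phi_L$ is $\epsilon_L(\sigma)$. So
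\[
x^{k(\lambda)}=\sum_{L\ \sigma\text{-stable}}\epsilon_L(\sigma)^n\,x^{n(N-N_L)}\,U_L(\sigma,\lambda).
\]
Insert this into \eqref{E:P1right}, and let $e$ be the image of $\lambda$ in $\pi_1(L)$. In view of \eqref{E:supp}, we may apply Lemma~\ref{L:slice} to $(\lambda-\bar d)/n$. It replaces the condition $\lambda\in\bar d+n\Pi_G$ by the condition $\bar e\in\bar d+n\Pi_G$. For fixed $(L,e)$, the elements $\sigma$ that fix this pair form a union of cosets of $W_L$, and $\epsilon_L$ is constant on each coset. Hence \eqref{E:P1right} equals $\Sigma(\Xi)$.
\end{proof}

\begin{example}\label{X:G2}
Let $G=G_2$ and $n=1$. The table lists the terms of Theorem~\ref{C} by conjugacy class.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|l}
w & \text{number} & \sum_\lambda U_G(w,\lambda)/\det(1-xw)\\ \hline
1 & 1 & 1+8x+15x^2+28x^3+53x^4\\
-1 & 1 & 1-2x+3x^2-4x^3+5x^4\\
\text{reflection in a long root} & 3 & 1+x^2+2x^3+x^4\\
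\text{reflection in a short root} & 3 & 1+2x+x^2+2x^3+x^4\\
\text{rotation of order }3 & 2 & 1-x+x^3-x^4\\
\text{rotation of order }6 & 2 & 1+x-x^3-x^4
\end{array}
\]
The average is $1+x+2x^2+3x^3+5x^4$.
\end{example}

\end{document}
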